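\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title[A Topological Sphere Theorem for the COSK]
{A Topological Sphere Theorem for the Curvature Operator of the Second Kind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C21, 53E20, 58E20}
\keywords{Curvature operator of the second kind, sphere theorem,
harmonic two-spheres, Morse index, Ricci flow}

\begin{document}

\begin{abstract}
We prove a topological sphere theorem for manifolds whose curvature
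operator of the second kind (COSK) is $k$-positive, where $k$ grows with
the dimension. There is a universal $c>0$ such that, for
$k\leq c\sqrt n$, a closed $n$-manifold with $k$-positive COSK is covered
by a topological sphere, provided its scalar curvature varies by a factor
of at most $e^{cn/k}$. In particular, this holds for constant scalar
curvature. Under a lower bound on the smallest eigenvalue, $k$ can be of
order $n/\log n$. These conditions allow negative isotropic curvature.
The proof rests on a Morse index estimate for harmonic two-spheres that
tolerates a negative curvature term of small trace.
\end{abstract}

\maketitle

\section{Introduction}

Nishikawa conjectured that a closed manifold with positive curvature
operator of the second kind is diffeomorphic to a spherical space form.
Cao-Gursky-Tran \cite{CGT} proved this, and the main question since then
has been how many eigenvalues may be added together before the conclusion
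fails. Let $\mathring R$ denote the operator, normalized to be the
identity on the unit sphere, and let $\lambda_1\leq\lambda_2\leq\cdots$ be
its eigenvalues. For real $k\geq1$ put
\[
\Sigma_k(\mathring R)=\lambda_1+\cdots+\lambda_{\lfloor k\rfloor}
+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}.
\]
The operator is \emph{$k$-positive} or \emph{$k$-nonnegative} when this
sum is positive or nonnegative. Li conjectured that
$(n+\frac{n-2}{n})$-positivity already forces a closed $n$-manifold to be
diffeomorphic to a spherical space form; see the introduction of
\cite{FLD}. The product $S^{n-1}\times S^1$ lies on the boundary of this
condition. Li-Petersen \cite[Conjecture~1]{LP} proposed a related sphere
conjecture for a shifted operator.

The known results are of two types. The Bochner technique reaches values
of $k$ that are linear in $n$, but it either sees only rational homology
or needs a differential equation for the curvature tensor.
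Nienhaus-Petersen-Wink \cite{NPW} obtained rational homology spheres for
$k=\frac{n+2}{2}$, and Li-Petersen \cite{LP} obtained constant curvature
for Einstein metrics with $k\sim\frac{5n}{4}$. Results that identify the
homeomorphism type of a general manifold pass through positive isotropic
curvature, and there $k$ is bounded. Cheng-Wang \cite{CW} proved the
differentiable sphere theorem for $k=\frac{10}{3}$. Li \cite{LiFour}
showed that $\frac92$-positivity implies positive isotropic and Ricci
curvature, so that the theorem of Micallef-Moore \cite{MM} applies to the
universal cover.

We determine the homeomorphism type of the universal cover in a range of
$k$ that grows with the dimension. Throughout, manifolds are connected,
$s$ is the scalar curvature, and a \emph{universal} constant is one that
depends on nothing, not even on $n$.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ with the following property. Let
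$(M^n,g)$ be a closed Riemannian manifold and let $1\leq k\leq c\sqrt n$.
If $\mathring R$ is $k$-positive at every point and
\[
\max_M s\leq e^{cn/k}\min_M s,
\]
then the universal cover of $M$ is homeomorphic to $S^n$.
\end{theorem}

For fixed $k$, the scalar curvature may thus vary by a factor that is
exponential in the dimension. The next statement is a topological
counterpart of \cite[Theorem~1.1]{LP}, with a single scalar equation in
place of the Einstein equation.

\begin{corollary}\label{cor:csc}
Let $(M^n,g)$ be complete with constant scalar curvature, and let
$1\leq k\leq c\sqrt n$. If $\mathring R$ is $k$-nonnegative at every
point, then $g$ is flat or the universal cover of $M$ is homeomorphic to
$S^n$.
\end{corollary}

Both statements follow from a vanishing theorem for homotopy groups.

\begin{theorem}\label{thm:homotopy}
There is a universal constant $C$ with the following property. Let
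$(M^n,g)$ be closed with $n\geq4$ and $s>0$, and put
$\Lambda=\max s/\min s$. Suppose that $1\leq\theta\leq k\leq n$ and that
\begin{equation}\label{eq:hyp}
\Sigma_k(\mathring R)\geq0,\qquad
\lambda_1\geq-(\theta-1)\lambda_{\lceil k\rceil}
\end{equation}
at every point. Then $\pi_1(M)$ is finite and
\[
\pi_j(M)=0\quad\text{for}\quad
2\leq j\leq n-Ck\bigl(\theta+\log(n\Lambda)\bigr).
\]
\end{theorem}

For $\theta=k$ the second inequality in \eqref{eq:hyp} follows from the
first. For $\theta\leq\log n$ and $\Lambda\leq n$, we obtain a topological
sphere theorem for $k$ up to a universal multiple of $n/\log n$, which is
within a logarithm of the order in Li's conjecture.

\begin{remark*}[Scope]
These results do not settle either of the conjectures above. We do not know
how to remove the bound on $\Lambda$, and we do not determine the smooth
structure. The constants are effective but have not been computed, so the
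results concern large dimensions.
\end{remark*}

\begin{remark*}[Negative isotropic curvature]
Let $I$ be the curvature tensor of the unit sphere, and let $W$ be the
Weyl tensor whose independent nonzero components are
\[
W_{1212}=W_{3434}=2,\qquad W_{1313}=W_{1414}=W_{2323}=W_{2424}=-1.
\]
For $t>0$, the COSK of $I+tW$ has the eigenvalue $1-4t$ once, the
eigenvalues $1-t$ and $1+2t$ four times each, and otherwise the eigenvalue
$1$. Hence $\Sigma_k=k-8t$ for $5\leq k\leq n$. When $1<t<k/8$, this
tensor has $k$-positive COSK, a negative sectional curvature $1-t$, and a
negative isotropic curvature $4(1-t)$. By the local flexibility of open
conditions \cite{BH}, it occurs at a point of a metric on $S^n$ with
$k$-positive COSK and with $\Lambda$ arbitrarily close to $1$.
\end{remark*}

We use harmonic two-spheres, as in \cite{MM}. For an oriented tangent
plane with positive orthonormal basis $e_1,e_2$, let $K$ be its sectional
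curvature, set $z=(e_1-ie_2)/\sqrt2$, and define a Hermitian form on the
complexified tangent space by
\[
H(w)=5R(z,w,\bar z,\bar w)-R(\bar z,w,z,\bar w).
\]
The hypotheses lead to inequalities of the form
\begin{equation}\label{eq:plane}
H\geq\mu\Id-B,\qquad B\geq0,\qquad \tr B\leq m\mu,\qquad K\leq\ell\mu,
\end{equation}
where the number $\mu$ and the Hermitian form $B$ depend on the plane.

\begin{theorem}[Index estimate]\label{thm:index}
Let $1\leq m\leq\frac n2$, $\ell\geq1$, and $0<\delta\leq1$. Suppose that
every oriented tangent plane of $(M^n,g)$ satisfies $H\leq\Id$ and
satisfies \eqref{eq:plane} for some $\mu\geq\delta$ and some $B$. Then
every nonconstant harmonic map $f:S^2\to M$ has Morse index
\[
\ind f\geq n-Cm\left(\ell+\log\frac m\delta\right),
\]
where $C$ is universal.
\end{theorem}

In the argument of Micallef-Moore, and in its sharp form due to Chow-Wang
\cite{ChowWang}, the curvature term has a pointwise sign on suitable
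holomorphic sections. Here it does not, and a holomorphic section may
concentrate exactly where $B$ is large. We therefore write the index form
as
\begin{equation}\label{eq:intro-index}
2\mathcal I(w)=\int\bigl(3|Dw|^2-|\nabla w|^2-|f_x|^2H(w)\bigr)\,dx\,dy,
\qquad D=\nabla_x+i\nabla_y.
\end{equation}
The COSK controls $H$, and the term $-|\nabla w|^2$ then turns
concentration into an advantage. An eigenvalue count bounds the number of
directions lost to $B$ by a multiple of $\int\tr B$. This integral can be
arbitrarily large, so the count has to be localized. The following
comparison makes that possible.

\begin{proposition}[Dirichlet comparison]\label{prop:dirichlet}
Let $E$ be the complexification of a Euclidean vector bundle of rank $n$
with a metric connection over a closed disc $\Omega\subset\mathbb C$. Let
$\rho\geq0$ be smooth and not identically zero, and let $\tau$ be the
infimum of $\int|\nabla u|^2/\int\rho u^2$ over $u\in H^1_0(\Omega)$. Then
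there is a real subspace of $H^1_0(\Omega;E)$ of real dimension $n$ on
which
\[
\int_\Omega|Dw|^2\leq\tau\int_\Omega\rho|w|^2.
\]
\end{proposition}

No bound on the curvature of the connection is required. The use of index
theory to bound eigenvalues uniformly in the connection goes back to
Vafa-Witten \cite{VW}. Our proof combines real boundary conditions, as in
Fraser's work on minimal discs \cite{Fraser}, with an antilinear
perturbation of the kind used by Taubes \cite{Taubes}.

Finally, the hypotheses give no lower bound $\delta$ for $\mu$. We create
one by running the Ricci flow for a short time. This step does not require
the flow to preserve $k$-positivity.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algebra}
contains the algebraic estimates, and Section~\ref{sec:flow} applies them
to the Ricci flow. Section~\ref{sec:spectral} proves
Proposition~\ref{prop:dirichlet} and the eigenvalue count.
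Theorem~\ref{thm:index} is proved in Section~\ref{sec:index}, and the
topological statements in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes universal constants that may change from line to
line. We write $O(X)$ for a quantity whose norm is at most $n^CX$. Thus
$O(\cdot)$ hides polynomial factors in $n$, while $C$ does not.

\subsection{The curvature operator of the second kind}

We use the conventions of \cite{LP}. Let $V$ be a Euclidean space of
dimension $n\geq4$. Sectional curvatures are $K_{ij}=R_{ijij}$, and
$I_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$. On symmetric
two-tensors put $(\widehat Rh)_{ij}=\sum_{k,l}R_{iklj}h_{kl}$. Then
$\mathring R$ is the compression of $\widehat R$ to the space $S^2_0(V)$
of trace-free tensors, and
\begin{equation}\label{eq:trace}
\mathring I=\Id,\qquad \tr\mathring R=\frac{n+2}{2n}s.
\end{equation}
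Tensors are extended complex multilinearly. The bilinear inner product is
$(u,v)$ and the Hermitian one is $\langle u,v\rangle=(u,\bar v)$. With
$a\odot b=a\otimes b+b\otimes a$, the definition gives
\begin{equation}\label{eq:hat}
\bigl(\widehat R(a\odot b),c\odot d\bigr)=2R(c,a,b,d)+2R(c,b,a,d).
\end{equation}

\subsection{The forms attached to a plane}

Fix an oriented plane $\Pi\subset V$, with $e_1,e_2,z,K$ as in the
introduction. Decompose $w\in V\otimes\mathbb C$ as
\[
w=\nu+w^\top,\qquad \nu\in\Pi^\perp\otimes\mathbb C,\qquad
w^\top=az+b\bar z.
\]
Define the Hermitian forms
\[
A(w)=R(z,w,\bar z,\bar w),\qquad A'(w)=R(\bar z,w,z,\bar w),
\]
so that $H=5A-A'$. Their sum and, by the Bianchi identity, their
difference are
\begin{align*}
J(w)&:=A'(w)+A(w)=R(e_1,w,e_1,\bar w)+R(e_2,w,e_2,\bar w),\\
F(w)&:=A'(w)-A(w)=R(\bar z,z,w,\bar w)=-iR(e_1,e_2,w,\bar w).
\end{align*}
Equation \eqref{eq:hat} yields
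\begin{equation}\label{eq:G}
\begin{aligned}
G(w)&:=\tfrac12\langle\widehat R(\bar z\odot w),\bar z\odot w\rangle
=2A(w)-A'(w)=\tfrac12(J-3F)(w),\\
G'(w)&:=\tfrac12\langle\widehat R(z\odot w),z\odot w\rangle
=2A'(w)-A(w)=\tfrac12(J+3F)(w).
\end{aligned}
\end{equation}
The tensor $\bar z\odot w$ is trace-free when $a=0$, and $z\odot w$ is
trace-free when $b=0$. We write $H_R$ and $K_R$ when the curvature tensor
needs to be specified.

\subsection{Two convex sets}

For $1\leq\theta\leq k\leq n$, let $\mathcal C(k,\theta)$ be the set of
algebraic curvature tensors for which there are a number $\lambda\geq0$
and a self-adjoint operator $B$ on $S^2_0(V)$ with
\begin{equation}\label{eq:cone}
\mathring R\geq\lambda\Id-B,\qquad 0\leq B\leq\theta\lambda\Id,\qquad
\tr B\leq k\lambda.
\end{equation}
Taking the trace gives $0\leq\lambda\leq s$. Hence $\mathcal C(k,\theta)$
is closed. It is also convex and invariant under the orthogonal group.

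\begin{lemma}\label{lem:cone}
Condition \eqref{eq:hyp} implies $R\in\mathcal C(k,\theta)$. For
$\theta=k$, its second inequality follows from its first.
\end{lemma}

\begin{proof}
Take $\lambda=\lambda_{\lceil k\rceil}\geq0$, and let $B$ be the positive
part of $\lambda\Id-\mathring R$. Then
$\tr B=k\lambda-\Sigma_k(\mathring R)\leq k\lambda$, and the largest
eigenvalue of $B$ is $\lambda-\lambda_1\leq\tr B$.
\end{proof}

Let $\mathcal S(m,\ell,\delta)$ be the set of algebraic curvature tensors
such that every oriented plane satisfies \eqref{eq:plane} for some
$\mu\geq\delta$ and some $B$. This set is convex and orthogonally
invariant. If $m\leq\frac n2$, then \eqref{eq:plane} implies
\begin{equation}\label{eq:mu-upper}
\mu\leq\frac2n\tr H,
\end{equation}
so the set is closed.

\subsection{Harmonic two-spheres}

A nonconstant harmonic map $f:S^2\to M$ is a conformal branched minimal
immersion. Let $E=f^*TM\otimes\mathbb C$. In a holomorphic coordinate
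$\zeta=x+iy$, write the induced metric as $e^{2\phi}|d\zeta|^2$. Since
$\partial f/\partial\zeta$ is a holomorphic section of $E$, the oriented
tangent plane extends smoothly across the branch points. At such a point,
$\phi$ is a smooth function plus a positive multiple of
$\log|\zeta-\zeta_0|$. The Gauss equation therefore gives
\begin{equation}\label{eq:gauss}
-\Delta\phi\leq Ke^{2\phi}
\end{equation}
in the sense of distributions.

The second variation of energy is
\[
\mathcal I(w)=\int\bigl(|\nabla w|^2-e^{2\phi}J(w)\bigr)\,dx\,dy,
\]
and $\ind f$ is its index on real sections. For real $p,q$ we have
$\mathcal I(p+iq)=\mathcal I(p)+\mathcal I(q)$. Consequently, if
$\mathcal I$ is negative definite on a real subspace of $H^1(S^2;E)$ of
real dimension $d$, then $\ind f\geq d/2$. Integration by parts gives
$\int|Dw|^2=\int(|\nabla w|^2-e^{2\phi}F(w))$, as in \cite{MM}. Since
$H+3F=2J$, this proves \eqref{eq:intro-index}.

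We use the following existence theorem.

\begin{theorem}[Micallef-Moore \cite{MM}]\label{thm:MM}
If $M$ is a closed Riemannian manifold and $\pi_j(M)\neq0$ for some
$j\geq2$, then there is a nonconstant harmonic map $f:S^2\to M$ with
$\ind f\leq j-2$.
\end{theorem}

\section{Algebraic estimates}\label{sec:algebra}

\subsection{From the COSK to the form $H$}

The first lemma expresses $H$ through trace-free tensors and the sectional
curvature $K$.

\begin{lemma}\label{lem:H}
Every algebraic curvature tensor satisfies
\begin{equation}\label{eq:H}
H(w)=3G\bigl(\nu+\tfrac56b\bar z\bigr)+G'\bigl(\nu-\tfrac12az\bigr)
+K\bigl(\tfrac56|b|^2-\tfrac32|a|^2\bigr).
\end{equation}
If $\mathring R\geq\lambda\Id-B$ with $\lambda\geq0$ and $B\geq0$, then
there is a Hermitian form $B'\geq0$ with $\tr B'\leq8\tr B$ and
\[
H(w)\geq4\lambda|\nu|^2-2|K||w^\top|^2-B'(w).
\]
\end{lemma}

\begin{proof}
The form $A$ does not depend on $a$, the form $A'$ does not depend on $b$,
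and $A(\bar z)=A'(z)=K$. Hence
\[
A(w)=A(\nu)+\alpha+K|b|^2,\qquad A'(w)=A'(\nu)+\alpha'+K|a|^2,
\]
where the cross terms $\alpha$ and $\alpha'$ are real linear in $b$ and
$a$, respectively. By \eqref{eq:G},
\begin{align*}
3G(\nu+\tfrac56b\bar z)&=6A(\nu)-3A'(\nu)+5\alpha+\tfrac{25}{6}K|b|^2,\\
G'(\nu-\tfrac12az)&=2A'(\nu)-A(\nu)-\alpha'+\tfrac12K|a|^2.
\end{align*}
Comparing the sum with $5A(w)-A'(w)$ proves \eqref{eq:H}.

The linear maps $T_1w=\bar z\odot(\nu+\frac56b\bar z)$ and
$T_2w=z\odot(\nu-\frac12az)$ have trace-free values, and
$2|\nu|^2\leq|T_iw|^2\leq4|w|^2$. The inequality follows with
$B'=\frac32T_1^*BT_1+\frac12T_2^*BT_2$.
\end{proof}

More is true when $\mathring R\geq0$. The test tensors in the next proof
are familiar from \cite{CGT,LiNonneg,CW}.

\begin{lemma}\label{lem:nonneg}
Suppose that $\mathring R\geq0$. Then all sectional curvatures lie in
$[0,s]$, so $R=O(s)$, and every orthonormal triple satisfies
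\begin{equation}\label{eq:triangle}
K_{12}\leq2K_{13}+2K_{23}.
\end{equation}
Moreover, $\Ric\geq\frac{s}{4n}$, and for every oriented plane
\begin{equation}\label{eq:nonneg}
J(\nu)\geq\tfrac12K|\nu|^2,\qquad H(w)\geq\tfrac12J(\nu)-4K|w^\top|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, $0\leq\mathring R\leq s\Id$. Evaluating on
$e_1\odot e_2$ gives the first assertion. Evaluating on
$\operatorname{diag}(1,1,-2,0,\ldots,0)$ gives
$-2K_{12}+4K_{13}+4K_{23}\geq0$, which is \eqref{eq:triangle}. Summing
$K_{ij}\leq2K_{1i}+2K_{1j}$ over distinct $i,j\geq2$ yields
$s-2\Ric_{11}\leq4(n-2)\Ric_{11}$, and the Ricci bound follows.

The first inequality in \eqref{eq:nonneg} is \eqref{eq:triangle}, applied
to the real and imaginary parts of $\nu$. For the second, $G$ is
nonnegative on $\{a=0\}$, $G'$ is nonnegative on $\{b=0\}$, and
$G(\bar z)=G'(z)=2K$. A nonnegative form $q$ satisfies
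$q(u+v)\geq\frac12q(u)-q(v)$. Thus \eqref{eq:H} gives
\[
H(w)\geq\tfrac32G(\nu)+\tfrac12G'(\nu)-\tfrac{10}{3}K|b|^2-2K|a|^2.
\]
Since $G+G'=J$, this proves the claim.
\end{proof}

\subsection{The reaction term of the Ricci flow}

Define
\[
Q(R)_{ijkl}=\sum_{p,q}\left(\tfrac12R_{ijpq}R_{klpq}
+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\right).
\]
We show that $Q(R)$ supplies positivity in those normal directions where
\eqref{eq:nonneg} degenerates. For vectors $u,v$, let $S^{uv}$ and
$Y^{uv}$ be the symmetric and skew parts of the two-tensor
$R(u,\cdot,v,\cdot)$. Then
\[
S^{uv}=-\tfrac12\widehat R(u\odot v),\qquad
Y^{uv}=\tfrac12R(u,v,\cdot,\cdot).
\]
Abbreviating $S^{ij}=S^{e_ie_j}$ and $Y^{ij}=Y^{e_ie_j}$, we have
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(R)_{ijkl}={}&(S^{ik},S^{jl})-(S^{il},S^{jk})\\
&+2(Y^{ij},Y^{kl})+(Y^{ik},Y^{jl})-(Y^{il},Y^{jk}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:Q}
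Suppose that $\mathring R\geq0$ and $s=1$. Fix an oriented plane and put
$\sigma=|S^{11}|^2$. Then $\sigma\geq\frac1{16n^3}$. If $w$ is a unit
vector and $\varepsilon=(K+J(\nu))^{1/2}$, then
\[
H_{Q(R)}(w)\geq\sigma\bigl(2|\nu|^2-3|w^\top|^2\bigr)-n^C\varepsilon,
\qquad K_{Q(R)}\leq\tfrac43\sigma+n^C\sqrt K.
\]
\end{lemma}

\begin{proof}
The bound on $\sigma$ follows from
$\tr S^{11}=\Ric_{11}\geq\frac1{4n}$.

\smallskip\noindent\emph{Nearly flat planes.}
We claim that every orthonormal pair $e_i,e_j$ satisfies
\begin{equation}\label{eq:flat}
\begin{gathered}
S^{ij}=O(\sqrt{K_{ij}}),\qquad S^{ii}-S^{jj}=O(\sqrt{K_{ij}}),\\
|Y^{ij}|\leq\tfrac16|S^{ii}+S^{jj}|+O(\sqrt{K_{ij}}).
\end{gathered}
\end{equation}
Let $h=e_i\odot e_j$. Since $0\leq\mathring R\leq\Id$, we have
$|\mathring Rh|^2\leq\langle\mathring Rh,h\rangle=2K_{ij}$. Write
$\widehat Rh=\mathring Rh+\gamma g$. As $(\widehat Rh)(e_i,e_i)=0$, we get
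$|\gamma|\leq|\mathring Rh|$. This proves the first estimate. The second
is the first for the pair $(e_i\pm e_j)/\sqrt2$.

For the third, apply \eqref{eq:G} to the plane spanned by $e_i,e_j$. On
its orthogonal complement, both Hermitian matrices
$S^{ii}+S^{jj}\pm6\sqrt{-1}\,Y^{ij}$ are nonnegative. The trace of their
product is nonnegative, so the restriction of $Y^{ij}$ to that complement
has norm at most $\frac16|S^{ii}+S^{jj}|$. The remaining entries of
$2Y^{ij}$ are, up to sign, entries of $S^{ii}e_j$ or $S^{jj}e_i$. These
vectors have length at most $\sqrt{K_{ij}}$, because
$0\leq S^{ii},S^{jj}\leq\Id$. This proves \eqref{eq:flat}.

\smallskip\noindent\emph{Reduction to four dimensions.}
Choose orthonormal $e_3,e_4\in\Pi^\perp$ whose span contains the real and
imaginary parts of $\nu$ and which diagonalize $J$ on that span. Write
$w=\sum_{i=1}^4w_ie_i$, and put
\[
\kappa_1=\kappa_2=\sqrt K,\qquad
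\kappa_3=\sqrt{J(e_3)},\qquad \kappa_4=\sqrt{J(e_4)}.
\]
Then $|w_i|\kappa_i\leq\varepsilon$. Also $K_{1i}\leq\kappa_i^2$, and
\eqref{eq:triangle} gives $K_{ij}\leq2\kappa_i^2+2\kappa_j^2$. Hence, for
$i,j\leq4$,
\begin{equation}\label{eq:four}
S^{ij}=\delta_{ij}S^{11}+O(\kappa_i+\kappa_j),\qquad
|Y^{ij}|\leq\tfrac13\sqrt\sigma+O(\kappa_i+\kappa_j).
\end{equation}

\smallskip\noindent\emph{Evaluation.}
By \eqref{eq:four}, the first line of \eqref{eq:Q} equals
$\sigma I_{ijkl}+O(\kappa_i+\kappa_j+\kappa_k+\kappa_l)$ for indices at
most four. Its contribution to $H_{Q(R)}(w)$ is therefore
\[
\sigma\bigl(4|\nu|^2+5|b|^2-|a|^2\bigr)+O(\varepsilon).
\]
With $y=(Y^{z\bar z},Y^{w\bar w})$, the second line contributes
$2|Y^{zw}|^2+|Y^{z\bar w}|^2+y$ to $A(w)$ and
$2|Y^{z\bar w}|^2+|Y^{zw}|^2-y$ to $A'(w)$. Its contribution to $H$ is
\[
9|Y^{zw}|^2+3|Y^{z\bar w}|^2+6y\geq-6|Y^{12}||Y^{w\bar w}|.
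\]
Since $\sum_{i<j}2|w_i||w_j|\leq3$, we have
$|Y^{w\bar w}|\leq\sqrt\sigma+O(\varepsilon)$. The second contribution is
thus at least $-2\sigma-n^C\varepsilon$, and the estimate for $H_{Q(R)}$
follows. Finally,
\[
K_{Q(R)}=(S^{11},S^{22})-|S^{12}|^2+3|Y^{12}|^2
\leq\tfrac43\sigma+n^C\sqrt K.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:euler}
Suppose that $\mathring R\geq0$, $s>0$, and $0<ts\leq n^{-C}$, with $C$
sufficiently large. For every oriented plane there is a number
$\beta\geq\max\{K_R,\frac{ts^2}{16n^3}\}$ such that
\[
H_{R+tQ(R)}(w)\geq\tfrac18\beta|\nu|^2-5\beta|w^\top|^2,\qquad
K_{R+tQ(R)}\leq2\beta.
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $s=1$ and $|w|=1$. Put $\beta=K+t\sigma$. Let
$n^{C_0}$ be the coefficient of the error terms in Lemma~\ref{lem:Q}, and
require $4tn^{2C_0}\leq\frac1{16n^3}$. Then
\[
tn^{C_0}\varepsilon\leq\tfrac1{16}\varepsilon^2+t\sigma,\qquad
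tn^{C_0}\sqrt K\leq K+\tfrac1{16}t\sigma.
\]
The second inequality gives the bound for the sectional curvature. The
first, together with \eqref{eq:nonneg}, gives
\begin{align*}
H_{R+tQ(R)}(w)
&\geq\tfrac7{16}J(\nu)-\tfrac1{16}K-4K|w^\top|^2
+t\sigma\bigl(|\nu|^2-4|w^\top|^2\bigr)\\
&\geq\bigl(\tfrac5{32}K+t\sigma\bigr)|\nu|^2
-\bigl(\tfrac{65}{16}K+4t\sigma\bigr)|w^\top|^2.\qedhere
\end{align*}
\end{proof}

We can now treat the whole cone $\mathcal C(k,\theta)$.

\begin{proposition}\label{prop:algebra}
Suppose that $R\in\mathcal C(k,\theta)$, $s>0$, and $0<ts\leq n^{-C}$,
with $C$ sufficiently large. Then $R=O(s)$ and
\[
R+tQ(R)\in\mathcal S\left(218k,\,48\theta,\,\frac{ts^2}{128n^3}\right).
\]
\end{proposition}

\begin{proof}
Take $\lambda,B$ from \eqref{eq:cone} and put $P=R+\theta\lambda I$. Then
$\mathring P\geq0$, and the scalar curvature of $P$ lies between $s$ and
$2n^3s$. Thus $P$ and $R$ are $O(s)$, and $Q(R)-Q(P)=O(s\lambda)$. With
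$\eta=\frac1{4\theta}$, write
\begin{gather*}
R+tQ(R)=R_1+\eta\left(P+\frac t\eta Q(P)\right),\\
R_1=(1-\eta)R-\frac\lambda4I+t\bigl(Q(R)-Q(P)\bigr).
\end{gather*}
For $C$ large, the COSK of the last term of $R_1$ has operator norm at
most $\frac\lambda4$. Hence $\mathring R_1\geq\frac\lambda4\Id-B$, and
$-2\theta\lambda\leq K_{R_1}\leq K_P$ on every plane.

Fix an oriented plane. Let $\beta$ be given by Lemma~\ref{lem:euler} for
$P$ and $t/\eta$, and set
\[
\mu=\lambda+\frac{\eta\beta}{8}\geq\frac{ts^2}{128n^3}.
\]
Then $\beta\leq32\theta\mu$ and $|K_{R_1}|\leq32\theta\mu$. Applying
Lemma~\ref{lem:H} to $R_1$ and Lemma~\ref{lem:euler} to the other summand,
we obtain
\begin{align*}
H_{R+tQ(R)}(w)&\geq\mu|\nu|^2-(64\theta+40)\mu|w^\top|^2-B'(w)\\
&\geq\mu|w|^2-\bigl(B'(w)+105\theta\mu|w^\top|^2\bigr).
\end{align*}
The form in parentheses has trace at most
$8k\lambda+210\theta\mu\leq218k\mu$. Finally,
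$K_{R+tQ(R)}\leq\beta+2\eta\beta\leq48\theta\mu$.
\end{proof}

\section{Regularization by the Ricci flow}\label{sec:flow}

The idea is to compare the curvature tensor with the solution of the
linear heat equation, which does remain in $\mathcal C(k,\theta)$.

\begin{proposition}\label{prop:flow}
Let $(M^n,g)$ be closed, with $s>0$ and $R\in\mathcal C(k,\theta)$
everywhere. Put $\Lambda=\max s/\min s$ and assume $872k\leq n$. Then $M$
carries a metric for which $H\leq\Id$ on all oriented planes and whose
curvature tensor lies everywhere in
$\mathcal S(436k,97\theta,(n\Lambda)^{-C})$.
\end{proposition}

\begin{proof}
Scale $g$ so that $\Lambda^{-1}\leq s\leq1$. Then $R=O(1)$. Along the
Ricci flow, $(\partial_t-\Delta)|R|^2\leq C|R|^3$. Hence the flow starting
at $g$ exists on an interval $[0,n^{-C}]$ and satisfies $R=O(1)$ there. In
Uhlenbeck's gauge,
\[
(\partial_t-\Delta)R=2Q(R);
\]
see \cite{Hamilton}. Let $\mathcal P_{t,T}$ be the solution operator of
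the linear equation $(\partial_t-\Delta)X=0$ for algebraic curvature
tensors along this flow. By Hamilton's maximum principle
\cite[Section~4]{Hamilton}, $\mathcal P_{t,T}$ preserves the property of
taking values in a given closed, convex, orthogonally invariant set. In
particular, it does not increase the supremum norm, and
$X(t)=\mathcal P_{0,t}R(0)$ lies in $\mathcal C(k,\theta)$ and has scalar
curvature in $[\Lambda^{-1},1]$.

Duhamel's formula reads
\[
R(T)=X(T)+2\int_0^T\mathcal P_{t,T}\,Q(R(t))\,dt.
\]
It shows that $R(t)-X(t)=O(t)$, and hence $Q(R(t))-Q(X(t))=O(t)$. Since
$\mathcal P_{t,T}X(t)=X(T)$, we conclude that
\[
R(T)=\frac1T\int_0^T\mathcal P_{t,T}\bigl(X(t)+2TQ(X(t))\bigr)\,dt+O(T^2).
\]
Put $\delta_0=T/(64n^3\Lambda^2)$. For $T\leq n^{-C}$,
Proposition~\ref{prop:algebra}, the maximum principle, and convexity place
the averaged term in $\mathcal S(218k,48\theta,\delta_0)$.

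Choose $T=n^{-C}\Lambda^{-2}$ with $C$ so large that the error $O(T^2)$
changes $K$, and $H$ on unit vectors, by at most $\delta_0/2$. Replacing
$\mu$ by $\mu/2$ in \eqref{eq:plane} gives
$R(T)\in\mathcal S(436k,97\theta,\delta_0/2)$. As $R(T)=O(1)$, multiplying
$g(T)$ by a factor $n^C$ achieves $H\leq\Id$.
\end{proof}

\section{Two spectral estimates}\label{sec:spectral}

\subsection{The Dirichlet comparison}

\begin{proof}[Proof of Proposition~\ref{prop:dirichlet}]
Let $\varphi>0$ solve $-\Delta\varphi=\tau\rho\varphi$ in the interior of
$\Omega$, with zero boundary values. By Hopf's lemma, $|\nabla\varphi|>0$
on $\partial\Omega$. For $\varepsilon>0$ put
$\psi=-\log(\varphi+\varepsilon)$. Then
\begin{equation}\label{eq:psi}
0\leq\Delta\psi\leq|\nabla\psi|^2+\tau\rho,
\end{equation}
and the outward normal derivative of $\psi$ is
$|\nabla\varphi|/\varepsilon$. Consider the real linear problem
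\begin{equation}\label{eq:bvp}
Dw+(D\psi)\bar w=0\ \text{ in }\Omega,\qquad
w=\bar w\ \text{ on }\partial\Omega,
\end{equation}
where $D\psi=\psi_x+i\psi_y$. The real subbundle in the boundary condition
extends over the disc, so its Maslov index is zero. By the Riemann-Roch
theorem \cite[Theorem~C.1.10]{MS}, a real linear Cauchy-Riemann operator
of rank $n$ on the disc with Maslov index zero has real Fredholm index
$n$. Thus \eqref{eq:bvp} has a real $n$-dimensional space $Z_\varepsilon$
of smooth solutions.

For $w\in Z_\varepsilon$ write $(w,w)=h_1+ih_2$. On $\partial\Omega$ we
have $h_1=|w|^2$ and $h_2=0$. Since the connection is metric,
\[
2\re\langle Dw,(D\psi)\bar w\rangle
=\re\bigl(\overline{D\psi}\,D(w,w)\bigr)
=\nabla\psi\cdot\nabla h_1-(\psi_x\partial_yh_2-\psi_y\partial_xh_2).
\]
The last term integrates to zero. Integrating $|Dw+(D\psi)\bar w|^2=0$
therefore gives
\[
\int_\Omega\bigl(|Dw|^2+|\nabla\psi|^2|w|^2\bigr)
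+\frac1\varepsilon\int_{\partial\Omega}|\nabla\varphi||w|^2
=\int_\Omega h_1\Delta\psi.
\]
By \eqref{eq:psi} and $h_1\leq|w|^2$,
\begin{equation}\label{eq:robin}
\int_\Omega|Dw|^2
+\frac1\varepsilon\int_{\partial\Omega}|\nabla\varphi||w|^2
\leq\tau\int_\Omega\rho|w|^2.
\end{equation}

It remains to let $\varepsilon\to0$. For $w=p+iq$ with $p,q$ real,
\[
|Dw|^2-|\nabla w|^2=2(\nabla_yp,\nabla_xq)-2(\nabla_xp,\nabla_yq).
\]
As $q$ vanishes on the boundary, integration by parts turns the right side
into a term of order zero that involves only the curvature of the
connection. Together with \eqref{eq:robin}, this bounds
$\|w\|_{H^1}/\|w\|_{L^2}$ on $Z_\varepsilon$ independently of
$\varepsilon$. Choose bases of the spaces $Z_\varepsilon$ that are
orthonormal for the real $L^2$ inner product. Along a subsequence they
converge weakly in $H^1$, and strongly in $L^2(\Omega)$ and
$L^2(\partial\Omega)$. The limits are orthonormal and, by
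\eqref{eq:robin}, have zero boundary values. By lower semicontinuity,
every real linear combination of them satisfies the asserted inequality.
\end{proof}

\subsection{An eigenvalue count}

The next lemma is an elementary bound of Birman-Schwinger type; compare
\cite{FLS} for matrix potentials in higher dimensions. Its constant is
independent of the rank and of the connection.

\begin{lemma}\label{lem:count}
Let $E$ be a Hermitian bundle with a unitary connection over the unit
two-sphere. Let $0<\varepsilon\leq1$ and $L\geq2$, and let $U$ be a
measurable field of Hermitian endomorphisms with $0\leq U\leq L\Id$. Then
\[
\int_{S^2}\bigl(|\nabla w|^2+\varepsilon|w|^2-\langle Uw,w\rangle\bigr)
\]
is positive definite on a subspace of $H^1(S^2;E)$ of complex codimension
at most
\[
C\bigl(\varepsilon^{-1}+\log L\bigr)\int_{S^2}\tr U.
\]
\end{lemma}

\begin{proof}
Put $\mathcal L=\nabla^*\nabla+\varepsilon$. The number of nonpositive
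eigenvalues of $\mathcal L-U$ equals the number of eigenvalues of
$U^{1/2}\mathcal L^{-1}U^{1/2}$ that are at least $1$. Write
\[
\mathcal L^{-1}=(\mathcal L+2L)^{-1}+\mathcal G,\qquad
\mathcal G=\int_0^\infty(1-e^{-2Lt})e^{-t\mathcal L}\,dt\geq0.
\]
Since $U^{1/2}(\mathcal L+2L)^{-1}U^{1/2}\leq\frac12$, that number is at
most $2\tr(U^{1/2}\mathcal GU^{1/2})$. The heat kernel of $\nabla^*\nabla$
is bounded in operator norm by the scalar heat kernel \cite{HSU}, which is
at most $C(1+t^{-1})$ on the unit sphere. Thus
\[
\tr(U^{1/2}\mathcal GU^{1/2})\leq
C\int_0^\infty\min\{1,2Lt\}\,e^{-\varepsilon t}(1+t^{-1})\,dt
\int_{S^2}\tr U.
\]
The integral in $t$ is at most $2\varepsilon^{-1}+1+\log(2L)$.
\end{proof}

\section{Proof of the index estimate}\label{sec:index}

Assume the hypotheses of Theorem~\ref{thm:index} and fix $f$. We first
choose $\mu$ and $B$ smoothly along $f$. At a point of $S^2$, take a pair
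$(\mu_0,B_0)$ as in \eqref{eq:plane}. By \eqref{eq:mu-upper},
$\mu_0\leq2$. Extend $B_0$ as a constant matrix in a local unitary frame.
By continuity, $(\mu_0/2,B_0)$ satisfies \eqref{eq:plane} nearby, with
$2m$ and $3\ell$ in place of $m$ and $\ell$. These conditions are convex,
so a partition of unity gives a global smooth pair. After renaming
$2m,3\ell,\delta/2$ as $m,\ell,\delta$, we have \eqref{eq:plane} along $f$
with $\delta\leq\mu\leq1$.

In a holomorphic coordinate put $\rho=\mu e^{2\phi}$. The measure
$\rho\,dx\,dy$ is globally defined, and we write $\rho(\Omega)$ for the
mass of a set $\Omega$. Define the conformally invariant form
\[
\mathcal E(w)=\int\left(|\nabla w|^2+\tfrac12\rho|w|^2
-e^{2\phi}B(w)\right)dx\,dy.
\]
Note that $e^{2\phi}\tr B\leq m\rho$. By \eqref{eq:intro-index},
\begin{equation}\label{eq:criterion}
\int|Dw|^2\leq\frac16\int\rho|w|^2\quad\Longrightarrow\quad
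2\mathcal I(w)\leq-\mathcal E(w).
\end{equation}

\subsection{The critical radius}

A \emph{chart} will mean a biholomorphism from the complement of a point
of $S^2$ onto $\mathbb C$. Call an open disc $\Omega$ in a chart
\emph{light} if
\[
\int_\Omega\rho u^2\leq6\int_\Omega|\nabla u|^2
\quad\text{for all }u\in C^\infty_c(\Omega),
\]
and \emph{heavy} otherwise. This notion is conformally invariant, and a
disc contained in a light disc is light. Let $\mathbb D_r$ denote a disc
of radius $r$. Testing with a logarithmic cutoff shows that, for
concentric discs with $\mathbb D_r$ light,
\begin{equation}\label{eq:capacity}
\rho(\mathbb D_t)\leq\frac{12\pi}{\log(r/t)},\qquad 0<t<r.
\end{equation}
The \emph{critical radius} of a chart is the infimum of the radii of its
heavy discs. It is positive because $\rho$ is bounded in the chart, and it
is finite by \eqref{eq:capacity}. A heavy disc remains heavy when shrunk
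slightly, so all discs of the critical radius are light. Some disc of
twice that radius is heavy.

The next lemma is an estimate in the spirit of Brezis-Merle \cite{BM}. It
is the only place where $\ell$ and $\delta$ are used. Put
\[
L=e^{24\ell+1}\delta^{-2}.
\]

\begin{lemma}\label{lem:density}
Suppose that all discs of radius $r$ in a chart are light. Then
$r^2\rho\leq L$ throughout the chart, and for $a\geq1$ every disc of
radius $ar$ has mass at most $Ca^2$.
\end{lemma}

\begin{proof}
Dilate the chart so that $r=1$. The mass bound follows from
\eqref{eq:capacity} by covering with discs of radius $\frac12$.

The function $e^{2\phi}$ tends to zero at infinity. Translate the chart so
that its maximum is attained at $0$, and center all discs there. Put
$r_1=e^{-12\ell}$ and $X=\ell r_1^2e^{2\phi(0)}$. By \eqref{eq:capacity}
and $\mu\leq1$,
\[
\ell\rho(\mathbb D_t)\leq\pi\min\{1,Xt^2/r_1^2\},\qquad 0<t\leq r_1.
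\]
By \eqref{eq:gauss} and \eqref{eq:plane}, $-\Delta\phi\leq\ell\rho$.
Jensen's formula shows that $2\phi(0)$ exceeds the mean of $2\phi$ over
any circle $\partial\mathbb D_t$ with $t\leq r_1$ by at most
\[
\frac1\pi\int_0^{r_1}\ell\rho(\mathbb D_t)\,\frac{dt}t
\leq\frac12+\frac12\log_+X.
\]
The same then holds for the mean over $\mathbb D_{r_1}$. By concavity of
the logarithm and $\mu\geq\delta$, that mean is at most
\[
\log\frac{\rho(\mathbb D_{r_1})}{\delta\pi r_1^2}
\leq\log\frac1{\delta\ell r_1^2}.
\]
Hence $\log X\leq\log\delta^{-1}+\frac12+\frac12\log_+X$, so
$X\leq e\delta^{-2}$. It follows that $\rho\leq e^{2\phi(0)}\leq L$.
\end{proof}

\subsection{Two discs or the whole sphere}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Choose a chart $\zeta$, normalized so that its critical radius is $1$ and
$\Omega_1=\{|\zeta|<2\}$ is heavy. Let $r'$ be the critical radius of the
chart $\xi=1/\zeta$. Put $N_0=Cm\log(mL)$ with $C$ sufficiently large. It
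suffices to prove that $\ind f\geq n-2N_0$.

\smallskip\noindent\emph{The case $r'<\frac1{40}$.}
Let $\Omega_2$ be a heavy $\xi$-disc of radius $2r'$. We claim that
$\Omega_2\subset\{|\xi|<\frac12\}$. Otherwise $\Omega_2$ lies in
$\{|\xi|>\frac25\}$, where $|d\zeta/d\xi|<\frac{25}4$. It is then
contained in a $\zeta$-disc of radius $1$, and so it is light, a
contradiction. Thus $\Omega_1$ and $\Omega_2$ are disjoint.

Fix $j\in\{1,2\}$. Translate and dilate the corresponding chart so that
$\Omega_j$ is the unit disc. The critical radius is then $\frac12$, and
Lemma~\ref{lem:density} gives $\rho(\Omega_j)\leq C$ and $\rho\leq4L$. Let
$dA$ be the area element of the unit round metric for which this chart is
stereographic. The disc $\Omega_j$ is a hemisphere, with first Dirichlet
eigenvalue $2$. Kato's inequality therefore gives, for
$w\in H^1_0(\Omega_j;E)$,
\[
2\mathcal E(w)\geq\int\bigl(|\nabla w|^2+|w|^2-\langle Uw,w\rangle\bigr)dA,
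\qquad U\,dA=2\cdot\mathbf 1_{\Omega_j}e^{2\phi}B\,dx\,dy.
\]
Here $U\leq CmL\Id$ and $\int\tr U\,dA\leq Cm$. By Lemma~\ref{lem:count},
$\mathcal E$ is positive definite on a subspace of $H^1_0(\Omega_j;E)$ of
complex codimension at most $N_0$.

Since $\Omega_j$ is heavy, Proposition~\ref{prop:dirichlet} provides a
real $n$-dimensional subspace of $H^1_0(\Omega_j;E)$ on which the
hypothesis of \eqref{eq:criterion} holds. The intersection of the two
subspaces has real dimension at least $n-2N_0$, and $\mathcal I$ is
negative definite on it. The two discs are disjoint, so $\mathcal I$ is
negative definite on a real subspace of dimension at least $2n-4N_0$.
Hence $\ind f\geq n-2N_0$.

\smallskip\noindent\emph{The case $r'\geq\frac1{40}$.}
Now all discs of radius $\frac1{40}$ in both charts are light. Let $dA$ be
the area element of the unit round metric for which $\zeta$ and $\xi$ are
stereographic, and write $\rho\,dx\,dy=\rho_0\,dA$. The sets
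$\{|\zeta|\leq1\}$ and $\{|\xi|\leq1\}$ cover the sphere, so
Lemma~\ref{lem:density} gives
\[
a:=\rho(S^2)\leq C,\qquad \rho_0\leq CL.
\]
Fix once and for all a finite family of smooth functions with
$\sum\chi_i^2=1$, each supported in a disc of radius $\frac1{40}$ in one
of the two charts. Applying lightness to each $\chi_iu$ yields
\[
\int\rho_0u^2\,dA\leq C\int\bigl(|\nabla u|^2+u^2\bigr)dA.
\]
Let $u_0$ be the mean of $u$ with respect to $dA$. By the Poincar\'e
inequality, $\int\rho_0(u-u_0)^2dA\leq C\int|\nabla u|^2dA$, and hence
\[
au_0^2\leq2\int\rho_0u^2\,dA+C\int|\nabla u|^2\,dA.
\]
Using the Poincar\'e inequality again, together with $a\leq C$, we find
$\varepsilon=a/C\in(0,1]$ such that
\[
\varepsilon\int u^2\,dA\leq\int\bigl(|\nabla u|^2+\rho_0u^2\bigr)dA.
\]
With $u=|w|$, Kato's inequality now gives, for all $w\in H^1(S^2;E)$,
\[
2\mathcal E(w)\geq
\int\bigl(|\nabla w|^2+\varepsilon|w|^2-\langle Uw,w\rangle\bigr)dA,
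\qquad U\,dA=2e^{2\phi}B\,dx\,dy.
\]
Here $U\leq CmL\Id$ and $\int\tr U\,dA\leq2ma$. By Lemma~\ref{lem:count},
$\mathcal E$ is positive definite on a subspace of complex codimension at
most $Cma(a^{-1}+\log(mL))\leq N_0$.

The bundle $E$ is the complexification of a real bundle, so it has degree
zero. By the Riemann-Roch theorem, the solutions of $Dw=0$ form a space of
complex dimension at least $n$. They satisfy the hypothesis of
\eqref{eq:criterion}, and therefore $\ind f\geq n-N_0$.
\end{proof}

\section{Proof of the sphere theorems}\label{sec:proofs}

Li \cite[Proposition~4.1]{LiNonneg} showed that an $n$-nonnegative COSK
satisfies
\begin{equation}\label{eq:ricci}
\Ric\geq\frac{s}{n(n+1)}\,g.
\end{equation}
This applies whenever $\mathring R$ is $k$-nonnegative with $k\leq n$,
because $\Sigma_k/k$ is nondecreasing in $k$.

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
By \eqref{eq:ricci} and Bonnet-Myers, $\pi_1(M)$ is finite. Replace $M$ by
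its universal cover. We may assume $872k\leq n$, since otherwise the range
of $j$ is empty for $C\geq872$. By Lemma~\ref{lem:cone} and
Proposition~\ref{prop:flow}, $M$ has a metric to which
Theorem~\ref{thm:index} applies with
\[
m=436k,\qquad \ell=97\theta,\qquad \delta=(n\Lambda)^{-C}.
\]
Every nonconstant harmonic two-sphere for this metric has index at least
$n-Ck(\theta+\log(n\Lambda))$. Theorem~\ref{thm:MM} gives the asserted
vanishing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:trace}, $k$-positivity implies $s>0$. From here on we use
only that $s>0$ and that $\mathring R$ is $k$-nonnegative. Apply
Theorem~\ref{thm:homotopy} with $\theta=k$. Since $\log n\leq\sqrt n$,
\[
Ck\bigl(k+\log(n\Lambda)\bigr)\leq C(c^2+2c)n\leq\frac n2
\]
for a sufficiently small universal $c$. Taking $c\leq\frac13$ also ensures
$n\geq9$. The universal cover is closed and
$\lfloor\frac n2\rfloor$-connected. By the Hurewicz theorem and
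Poincar\'e duality it is a homotopy sphere, and by Smale's theorem
\cite{Smale} it is homeomorphic to $S^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:csc}]
The average of all eigenvalues of $\mathring R$ is at least
$\Sigma_k(\mathring R)/k$, so $s\geq0$. If $s=0$, all eigenvalues vanish
and $g$ is flat. If $s>0$, then $M$ is compact by \eqref{eq:ricci}, and
the preceding proof applies with $\Lambda=1$.
\end{proof}

\end{document}
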